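\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}

\title[Higher-order Benjamin-Ono equation in $H^{1/4}$]{Global well-posedness
in $H^{1/4}$ and limit behavior for all density ratios for a higher-order
Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the higher-order Benjamin-Ono equation
\[
\partial_tv-b\cH\partial_x^2v-a\epsilon\partial_x^3v
=cv\partial_xv-d\epsilon\partial_x\big(v\cH\partial_xv+\cH(v\partial_xv)\big)
\]
is globally well-posed in $H^s(\R)$ for $s\ge\frac14$. The flow is Lipschitz
on bounded sets of data sharing the same low frequencies, and this property
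fails for every $s<\frac14$. We also show that, for arbitrary positive $a$,
$b$, $c$, $d$ and any $s>\frac12$, the solutions converge in $H^s(\R)$ to
those of the Benjamin-Ono equation as $\epsilon\to0$. Well-posedness was
previously known for $s\ge1$, and convergence in $H^1(\R)$ when $3ac=4bd$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the higher-order Benjamin-Ono equation
\begin{equation}\label{hoBO}
\partial_tv-b\cH\partial_x^2v-a\epsilon\partial_x^3v
=cv\partial_xv-d\epsilon\partial_x\big(v\cH\partial_xv+\cH(v\partial_xv)\big)
\end{equation}
for a real function $v$ of $(x,t)\in\R^2$. The numbers $a,b,c,d,\epsilon$ are
positive, and the Hilbert transform $\cH$ has symbol
$-i\operatorname{sgn}\xi$.

Craig, Guyenne and Kalisch \cite{CGK} obtained \eqref{hoBO} as a model for
long waves on the interface between a layer of fluid of density $\rho_1$ and
an infinitely deep layer of density $\rho>\rho_1$. Up to scaling, the equation
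depends only on
\begin{equation}\label{gamma}
\gamma=\frac{3ac}{4bd},
\end{equation}
whose physical value is $\frac98\big(1-\frac{\rho_1^2}{3\rho^2}\big)$. Setting
$\epsilon=0$ gives the Benjamin-Ono equation
\begin{equation}\label{BO}
\partial_tv-b\cH\partial_x^2v=cv\partial_xv .
\end{equation}
Smooth solutions of \eqref{hoBO} preserve $\cM(v)=\int v^2dx$ and the
Hamiltonian
\[
H(v)=\int\Big(a\epsilon v_x^2-bv\cH v_x-\frac c3v^3
+d\epsilon v^2\cH v_x\Big)dx .
\]

The Cauchy problem for \eqref{BO} is well understood. Global well-posedness
was proved in $H^1$ by Tao \cite{Ta}, in $L^2$ by Ionescu and Kenig \cite{IK}
(see also \cite{MP1}), and in $H^s$, $s>-\frac12$, by Killip, Laurens and
Vi\c san \cite{KLV}. Less is known about \eqref{hoBO}. Pilod \cite{Pi} showed
that its flow is not $C^2$ on any $H^s$. Linares, Pilod and Ponce \cite{LPP}
proved local well-posedness for $s\ge2$, and Molinet and Pilod \cite{MP2}
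proved global well-posedness for $s\ge1$. To our knowledge this is still the
best result for \eqref{hoBO}. Santana \cite{Sa} recently extended its method,
at the same regularity, to a coupling with a Schr\"odinger equation. Wan
\cite{Wa} obtained well-posedness in $L^2$ for the third-order equation of the
integrable Benjamin-Ono hierarchy. That equation contains an additional cubic
term and is not a particular case of \eqref{hoBO}.

Our first result lowers the regularity in \cite{MP2} by three quarters of a
derivative. We write $\|f\|_{Z^s}=\|\partial_x^{-1}f\|_{H^{s+1}}$. This norm
is equivalent to $\|f\|_{H^s}$ when $\widehat f$ vanishes on $[-1,1]$.

\begin{theorem}\label{theo1}
Let $\epsilon>0$ and $s\ge\frac14$. For every $v_0\in H^s(\R)$ and $T>0$,
equation \eqref{hoBO} has exactly one solution
\[
v=S_\epsilon(\cdot)v_0\in C([0,T];H^s(\R))\cap X_T
\]
with $v(0)=v_0$. It preserves $\cM$ and satisfies
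\begin{equation}\label{growth}
\|v(t)\|_{H^{1/4}}\le C(\|v_0\|_{H^{1/4}})(1+t)^{17}.
\end{equation}
The map $v_0\mapsto v$ is continuous from $H^s(\R)$ to $C([0,T];H^s(\R))$, and
\begin{equation}\label{lip}
\sup_{0\le t\le T}\|S_\epsilon(t)v_0-S_\epsilon(t)v_0'\|_{H^s}
\le C(r,T)\|v_0-v_0'\|_{Z^s}
\end{equation}
whenever $\|v_0\|_{H^s},\|v_0'\|_{H^s}\le r$.
\end{theorem}

The space $X_T$, defined in Subsection \ref{spaces}, is built from local
smoothing and maximal function norms of $v$ itself. The range of $s$ in
\eqref{lip} is optimal.

\begin{theorem}\label{theo2}
Let $s<\frac14$ and $\epsilon,r,T>0$. There is no constant $C$ such that
\[
\sup_{0\le t\le T}\|S_\epsilon(t)v_0-S_\epsilon(t)v_0'\|_{H^s}
\le C\|v_0-v_0'\|_{H^s}
\]
for all real Schwartz functions $v_0,v_0'$ of $H^s$ norm at most $r$ whose
Fourier transforms vanish on $[-1,1]$.
\end{theorem}

For the local theory we remove the quadratic terms by a partial normal form,
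followed by a frequency localized version of Tao's gauge transformation. This
two-step procedure is due to Ifrim and Tataru \cite{IT}, and was adapted to
third-order dispersion in \cite{Wa}. We estimate what is left in the spirit of
the $H^{1/4}$ theory of Kenig, Ponce and Vega \cite{KPV1} for the modified KdV
equation. Indeed, the remaining cubic term acts on a wave packet like a
focusing modified KdV nonlinearity, whereas the additional term in the
equation of \cite{Wa} cancels this interaction. This leads to Theorem
\ref{theo2}, through an approximation by the cubic Schr\"odinger equation as
in \cite{KPV2,CCT}. Since no conservation law is available at the level of
$H^{1/4}$, we extend the solutions with an almost conserved energy, following
the method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} (see
also \cite{KT,CHT}).

We then turn to the limit $\epsilon\to0$. The two dispersive terms in
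\eqref{hoBO} compete, and three waves are resonant whenever the largest of
their frequencies equals $2b/(3a\epsilon)$. The quadratic nonlinearity
vanishes on these resonances only if $\gamma=1$, that is $\rho^2=3\rho_1^2$.
Under this condition, convergence to \eqref{BO} in $H^1$ was proved in
\cite[Theorem 1.2]{MP2}. We remove the condition and lower the regularity.

\begin{theorem}\label{theo3}
Let $a,b,c,d>0$ be arbitrary and $s>\frac12$. If $v_{0,\epsilon}\to v_0$ in
$H^s(\R)$ as $\epsilon\to0$, then for every $T>0$
\[
\sup_{0\le t\le T}\|S_\epsilon(t)v_{0,\epsilon}-S(t)v_0\|_{H^s}
\longrightarrow0,
\]
where $S(t)$ denotes the flow of \eqref{BO}.
\end{theorem}

The idea is to obtain from the norm the cancellation which the nonlinearity
lacks. We replace $|\xi|^{2s}$ by an equivalent weight $m(\xi)/\xi$, with $m$
additive on every resonant triad, as in the classical Manley-Rowe relations.
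The cubic correction of the corresponding energy then has no singularity,
whatever the value of $\gamma$.

Two questions are not settled here: whether the flow extends in a merely
continuous way to $H^s$ for $0\le s<\frac14$, and whether Theorem \ref{theo3}
holds for $s\le\frac12$.

Section \ref{prelim} contains the notation and the linear estimates. The local
estimates are proved in Section \ref{gt}, and the bilinear and energy
estimates in Section \ref{energy}. The last three sections give the proofs of
the three theorems.

\section{Notations, function spaces and preliminary estimates}\label{prelim}

We use the following two results of Molinet and Pilod.
\begin{itemize}
\item[(A)] \cite[Theorem 1.1]{MP2}. For $s\ge1$, equation \eqref{hoBO} has a
global flow, continuous from $H^s$ to $C([0,T];H^s)$ for every $T$. Data in
$H^\infty$ give solutions in $C(\R;H^\infty)$, which we call \emph{smooth}.
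\item[(B)] \cite[Theorem 1.1]{MP1}. For $s>\frac14$, equation \eqref{BO} has a
global continuous flow on $H^s$, which therefore preserves $\cM$. Moreover
$S(t)v_0$ is the only solution in $L^\infty(0,T;H^s)$ with datum $v_0$.
\end{itemize}

\subsection{Notation}
Implicit constants may depend on $a,b,c,d$ and $s$. We set
$\langle x\rangle=1+|x|$, $D_x=\cH\partial_x$ and $\tau_yf=f(\cdot-y)$. The
spectrum of a function is the support of its Fourier transform in $x$. The
letters $A,B,K,M,N$ denote elements of $2^{\mathbb Z}$.

Fix an even $\eta\in C_0^\infty(-\frac74,\frac74)$ with $0\le\eta\le1$ and
$\eta=1$ on $[-\frac54,\frac54]$. The multipliers $P_{\le N}$ and $P_N$ have
symbols $\eta(\xi/N)$ and $\phi_N(\xi)=\eta(\xi/N)-\eta(2\xi/N)$, and
$P_N^\pm$ has symbol $\phi_N^\pm=\phi_N1_{\pm\xi>0}$. We write $u_N$,
$u_N^\pm$, $u_{\le N}$ for the corresponding pieces of $u$, and
$u_{>N}=u-u_{\le N}$. The multiplier $\widetilde P_N$ has a symbol which is a
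fixed smooth function of $\xi/N$, equal to $1$ on $[N/4,4N]$ and supported in
$[N/8,8N]$.

We say that a symbol is $O_W(C)$ on a subset of $\R^k$ if it agrees there with
the Fourier transform of a measure of total variation $\lesssim C$. On
functions with frequencies in that set, the associated $k$-linear operator is
a superposition of products of translates. It can thus be estimated like a
product, at the cost of a factor $C$. Such bounds multiply, and they are
preserved by composition with affine maps. A symbol of size $C$ which is
smooth at the scale of a box is $O_W(C)$ on that box. By dyadic decomposition,
$|\xi|=O_W(K)$ on $[-K,K]$.

\subsection{The rescaled equation}
For $\kappa>0$, put
\begin{equation}\label{scaling}
v(x,t)=\frac{3a}{2d}\,\kappa\,u(\kappa x,a\epsilon\kappa^3t),
\qquad\lambda=\frac{2b}{3a\epsilon\kappa}.
\end{equation}
Then \eqref{hoBO} becomes
\begin{equation}\label{equ}
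\partial_tu=i\omega(-i\partial_x)u+\partial_xQ(u,u),
\qquad\omega(\xi)=\tfrac32\lambda\xi|\xi|-\xi^3 .
\end{equation}
Here $Q$ is the symmetric bilinear operator with symbol
\[
q(\xi_1,\xi_2)=\tfrac32(\gamma\lambda-\xi^*),\qquad
\xi^*=\max(|\xi_1|,|\xi_2|,|\xi|)=\tfrac12(|\xi_1|+|\xi_2|+|\xi|),
\]
where $\xi=\xi_1+\xi_2$. We always take $0<\lambda\le1$, and all estimates are
uniform in $\lambda$. Note that $q=O_W(\langle K\rangle)$ for
$|\xi_1|,|\xi_2|\lesssim K$. For an odd function $m$ we set
$\Delta m=m(\xi)-m(\xi_1)-m(\xi_2)$. The resonance function is
\begin{equation}\label{res}
\Delta\omega=3\xi_1\xi_2\xi\,\frac{\lambda-\xi^*}{\xi^*}.
\end{equation}
On positive frequencies, $\partial_t-i\omega(-i\partial_x)$ coincides with
\[
L=\partial_t-\partial_x^3+\tfrac32i\lambda\partial_x^2 .
\]

\subsection{Function spaces}\label{spaces}
Let $N_*\ge2^{10}$ be a dyadic constant, to be fixed in Lemma \ref{linear}.
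The subscript $T$ refers to the interval $[0,T]$. For $N\le N_*$ set
$\|f\|_{S_N}=\|f\|_{L^2_xL^\infty_T}$. For $N>N_*$ set
\begin{align*}
\|f\|_{S_N}&=\|f\|_{L^\infty_TL^2_x}+N\|f\|_{L^\infty_xL^2_T}
+N^{-\frac7{20}}\|f\|_{L^{10/3}_xL^\infty_T}
+N^{-\frac{13}{20}}\|f\|_{L^{20/9}_xL^\infty_T},\\
\|f\|_{Y_N}&=\inf_{f=f_1+f_2}\Big(N^{-\frac15}\|f_1\|_{L^{5/3}_xL^2_T}
+\|f_2\|_{L^1_TL^2_x}\Big).
\end{align*}
The space $X_T$ consists of the real $u\in C([0,T];H^{1/4})$ such that
\[
\|u\|_{X_T}=\|u_{\le1}\|_{L^2_xL^\infty_T}
+\Big(\sum_NN^{\frac12}\|u_N\|_{S_N}^2\Big)^{\frac12}<\infty .
\]
Until the end of Section \ref{energy} we assume $T\le1$. H\"older's and
Bernstein's inequalities give
\begin{equation}\label{interp}
\|f\|_{L^p_xL^2_T}\le N^{\frac2p-1}\|f\|_{S_N}
\qquad(2\le p\le\infty,\ N>N_*),
\end{equation}
and, for $K\ge1$,
\begin{equation}\label{sums}
\sum_{M\le K}\|u_M\|_{L^\infty_{x,T}}\lesssim K^{\frac14}\|u\|_{X_T},\qquad
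\sum_{M\le K}\|u_M\|_{L^{10/3}_xL^\infty_T}\lesssim K^{\frac1{10}}\|u\|_{X_T}.
\end{equation}

Fix $\nu\ge2$; when working in $H^s$ with $s\ge\frac14$ we take $\nu=2s+2$. We
use the frequency envelope
\[
e_N=e_N[u]=\sum_K\min\big\{(K/N)^{\frac15},(K/N)^\nu\big\}\|u_K\|_{S_K}.
\]
It satisfies $\|u_N\|_{S_N}\le e_N\sim e_{2N}\lesssim N^{-1/4}\|u\|_{X_T}$. An
even weight $g$, positive on $\R\setminus\{0\}$, is \emph{admissible} if
$(y/x)^{1/2}\le g(y)/g(x)\le(y/x)^\nu$ for $0<x\le y$. We then write
$\|f\|_g^2=\int g|\widehat f|^2d\xi$. Since $\frac15<\frac14$, Schur's test
gives
\begin{equation}\label{schur}
\big\|g(N)^{\frac12}e_N\big\|_{\ell^p}
\lesssim\big\|g(N)^{\frac12}\|u_N\|_{S_N}\big\|_{\ell^p},\qquad p=1,2.
\end{equation}

The next lemma gives a meaning to \eqref{equ}, in the sense of distributions,
for $u\in X_T$.

\begin{lemma}\label{lemQ}
Let $[u]=\|u\|_{L^\infty_TL^2_x}+\sum_{K>N_*}\|u_K\|_{S_K}$, so that
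$[u]\lesssim\|u\|_{X_T}$. Then
\begin{align*}
\|Q(u,u')\|_{L^2_xL^1_T}
&\lesssim[u]\,\|u'\|_{L^\infty_TL^2_x}+[u']\,\|u\|_{L^\infty_TL^2_x},\\
\|P_NQ(u,u')\|_{L^2_xL^1_T}
&\lesssim e_N[u]\,\|u'\|_{X_T}+e_N[u']\,\|u\|_{X_T}.
\end{align*}
\end{lemma}

\begin{proof}
Write $Q(u,u')=\sum_K\big(Q(u_K,u'_{\le K})+Q(u_{\le K/2},u'_K)\big)$ and use
\[
\|Q(u_K,u'_{\le K})\|_{L^2_xL^1_T}
\lesssim\langle K\rangle\|u_K\|_{L^\infty_xL^2_T}\|u'\|_{L^2_{x,T}}.
\]
For $K\le N_*$ we have
$\|u_K\|_{L^\infty_xL^2_T}\lesssim K^{1/2}\|u_K\|_{L^\infty_TL^2_x}$. Only
$K\ge N/8$ contributes to $P_NQ$.
\end{proof}

\subsection{Linear estimates}
Suppose that $f\in L^\infty_TL^2_x$ has spectrum in $[-4N_*,4N_*]$ and solves
$\partial_tf=i\omega(-i\partial_x)f+G$. Integrating in time for each $x$ and
applying Gronwall's lemma, we get
\begin{equation}\label{low}
\|f\|_{L^2_xL^\infty_T}\lesssim\|f(0)\|_{L^2}+\|G\|_{L^2_xL^1_T}.
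\end{equation}
For high frequencies we combine Kato's smoothing argument \cite{Ka} with the
decomposition of functions of bounded quadratic variation from \cite{HHK}. Let
$V(t)=e^{it\omega(-i\partial_x)}$. We call $V(t)\varphi$ a free wave.

\begin{lemma}\label{linear}
Let $N>N_*$, and let $z\in C([0,T];L^2)$ have spectrum in $[N/8,8N]$. Set
$\Gamma=\|z(0)\|_{L^2}+\|Lz\|_{Y_N}$. Then $\|z\|_{S_N}\lesssim\Gamma$.
Moreover $z=\sum_{n\ge0}z^n$, where $[0,T]$ splits into $O(4^n)$ intervals on
each of which $z^n$ is a free wave with spectrum in $[N/8,8N]$ and $L^2$ norm
$O(2^{-n}\Gamma)$.
\end{lemma}

\begin{proof}
With $f=Lz$ we have
\[
\partial_t|z|^2=\partial_x\big(\partial_x^2|z|^2-3|z_x|^2
+3\lambda\operatorname{Im}(\bar zz_x)\big)+2\operatorname{Re}(\bar zf).
\]
In particular $\|z\|_{L^\infty_TL^2_x}^2\le\|z(0)\|_{L^2}^2+2\iint|zf|$. Now
multiply the identity by $\chi(x)=\arctan(\theta N(x-y))$, with $0<\theta<1$,
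and integrate. Since $z=k*z_x$ with $|k(x)|\lesssim\langle Nx\rangle^{-2}$, we
have $\theta N^2|z(y)|^2\lesssim\int\chi'|z_x|^2dx$. Taking the supremum in
$y$, we find
\[
\theta N^2\|z\|_{L^\infty_xL^2_T}^2\lesssim\|z(0)\|_{L^2}^2+\iint|zf|
+(\theta^2N^2+N)\|z\|_{L^\infty_xL^2_T}^2 .
\]
The last term is finite. It is absorbed if we fix $\theta$ small and then
$N_*$ large. By H\"older's inequality,
\[
\iint|zf|\lesssim
\big(\|z\|_{L^\infty_TL^2_x}+N\|z\|_{L^\infty_xL^2_T}\big)\|f\|_{Y_N}.
\]
This bounds the first two terms of $\|z\|_{S_N}$.

Apply this bound to the Duhamel integral over each interval
$I_j=[t_j,t_{j+1}]$ of a partition. Since $\frac53\le2$, Minkowski's
inequality gives
\[
\sum_j\|V(-t_{j+1})z(t_{j+1})-V(-t_j)z(t_j)\|_{L^2}^2
\lesssim\sum_j\|1_{I_j}f\|_{Y_N}^2\lesssim\Gamma^2 .
\]
Approximate $V(-t)z(t)$ by the step function which is updated each time the
error reaches $2^{-n}\Gamma$. It has $O(4^n)$ steps. The differences of
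successive approximations give the $z^n$.

For $|t|\le1$, van der Corput's lemma (if $|x|\sim N^2|t|$) and integration by
parts (otherwise) bound the kernel of $V(t)$, smoothly localized to
$\xi\sim N$, by
\[
CN\langle Nx\rangle^{-2}+CN^{\frac12}|x|^{-\frac12}1_{|x|\lesssim N^2}.
\]
For $2<p<4$ this function has $L^{p/2}$ norm $O(N^{4/p-1/2})$. By the $TT^*$
argument,
$\|V(t)\varphi\|_{L^p_xL^\infty_T}\lesssim N^{2/p-1/4}\|\varphi\|_{L^2}$ at
these frequencies. Summing $p$-th powers over the intervals, we get
$\|z^n\|_{L^p_xL^\infty_T}\lesssim4^{n/p}2^{-n}N^{2/p-1/4}\Gamma$. This is
summable in $n$, and we take $p=\frac{10}3$ and $p=\frac{20}9$.
\end{proof}

\section{The gauge transformation}\label{gt}

Let $u\in X_T$ solve \eqref{equ}. Given a real primitive $F(0)$ of $u(0)$, set
\[
F(t)=F(0)+\int_0^t\big(u_{xx}+\tfrac32\lambda D_xu+Q(u,u)\big)dt',
\]
so that $F_x=u$. If $u'$ is a second solution and $(u-u')(0)\in Z^{1/4}$, we
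choose the primitives so that $(F-F')(0)\in L^2$. Applying $P_{\le1}$ to the
definition, we get
\begin{equation}\label{F}
\begin{split}
\|F-F'\|_{L^\infty_TH^1_x}\lesssim{}&\|(F-F')(0)\|_{L^2}
+\|u-u'\|_{L^\infty_TL^2_x}\\
&+\|Q(u,u)-Q(u',u')\|_{L^2_xL^1_T}.
\end{split}
\end{equation}

Fix $N>N_*$, and put $\Phi_N=P_{\le N/32}F$ and
$U=\partial_x\Phi_N=u_{\le N/32}$. A direct computation gives
\begin{equation}\label{conj}
e^{-i\Phi_N}L(e^{i\Phi_N}f)=Lf+\mathcal A(U,f)+\mathcal Cf,
\end{equation}
where
\begin{align*}
\mathcal A(U,f)&=-3iUf_{xx}-3iU_xf_x-3\lambda Uf_x
+\tfrac32\lambda(iD_xU-U_x)f,\\
\mathcal Cf&=3U^2f_x
+\big(iP_{\le N/32}Q(u,u)+3UU_x+iU^3-\tfrac32i\lambda U^2\big)f .
\end{align*}
For $f=u_N^+$, the quadratic part of \eqref{conj} is
\[
R_N(u,u)=P_N^+\partial_xQ(u,u)+\mathcal A(u_{\le N/32},u_N^+).
\]
Let $r_N$ be the symmetric symbol of $R_N$. It is supported where
$\xi\in[N/4,4N]$.

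Suppose that $|\xi_1|\le2M$ with $1\le M\le N/64$. Then
$\xi^*=\xi+\frac12(|\xi_1|-\xi_1)$ on the support of $r_N$, and the terms of
size $N^2$ cancel:
\begin{equation}\label{rN}
2r_N=-3i\big(\xi^2\phi_N^+(\xi)-\xi_2^2\phi_N^+(\xi_2)\big)+O_W(NM)=O_W(NM).
\end{equation}
Now consider a dyadic block $|\xi_1|\sim M$, $|\xi_2|\sim K$ with
$2\le M\le K$. There $r_N$ vanishes unless $N/8\le K\lesssim\max(M,N)$, and
$r_N=O_W(NM)$. Indeed, this is \eqref{rN} if $M\le N/64$, and otherwise it
holds for each term separately. By \eqref{res}, after separating signs,
$1/\Delta\omega=O_W((NMK)^{-1})$ on the part of the block where
$\xi\in[N/4,4N]$. Hence, on this block,
\begin{equation}\label{bN}
b_N:=(1-\eta(\xi_1))(1-\eta(\xi_2))\frac{r_N}{i\Delta\omega}=O_W(K^{-1}).
\end{equation}
Let $B_N$ be the bilinear operator with symbol $b_N$, and define
\[
w_N=u_N^++B_N(u,u),\qquad z_N=\widetilde P_N(e^{i\Phi_N}w_N).
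\]
Since $LB_N(u,u)=-R_N(u_{>1},u_{>1})+2B_N(u,\partial_xQ(u,u))$, we obtain
\begin{equation}\label{eqz}
Lz_N=\widetilde P_N\big(e^{i\Phi_N}\cN_N(u)\big),
\end{equation}
with
\[
\cN_N(u)=2R_N(u_{\le1},u_{>1})+2B_N(u,\partial_xQ(u,u))
+\mathcal A(U,B_N(u,u))+\mathcal Cw_N .
\]
These computations are valid for any solution in $X_T$. Indeed, each $u_K$ is
smooth in $x$ and $\partial_tu_K\in L^2_xL^1_T$, so the product rule applies
block by block, and the series converge by the proof of the next lemma. Note
that $B_N(u,u)$ and $\cN_N(u)$ make sense for every $u\in X_T$, solution or
not.

\begin{lemma}\label{nonlinear}
Let $u,u'\in X_T$ have norms at most $\delta\le1$, and let $N>N_*$. Then
\[
N^{\frac34}\|B_N(u,u)\|_{S_N}+\|\cN_N(u)\|_{Y_N}\lesssim\delta e_N[u]
\]
and
\begin{multline*}
N^{\frac34}\|B_N(u,u)-B_N(u',u')\|_{S_N}+\|\cN_N(u)-\cN_N(u')\|_{Y_N}\\
\lesssim\delta e_N[u-u']+(e_N[u]+e_N[u'])\|u-u'\|_{X_T}.
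\end{multline*}
\end{lemma}

\begin{proof}
All the estimates below are multilinear, so it suffices to prove the first
bound. In $B_N$ we put the factor of lower frequency in $L^\infty_{x,T}$. By
\eqref{bN} and \eqref{sums},
\[
\|B_N(u,u)\|_{S_N}\lesssim\delta\sum_{K\ge N/8}K^{-\frac34}
(K/N)^{\frac{13}{20}}\|u_K\|_{S_K}\lesssim\delta N^{-\frac34}e_N .
\]
By \eqref{rN} with $M=1$ and \eqref{interp},
\[
\|R_N(u_{\le1},u_{>1})\|_{Y_N}\lesssim N^{\frac45}
\|u_{\le1}\|_{L^2_xL^\infty_T}\sum_{K\sim N}\|u_K\|_{L^{10}_xL^2_T}
\lesssim\delta e_N .
\]

Next, decompose the three factors of a cubic term of $\cN_N(u)$, and call
their frequencies $N_1\ge N_2\ge N_3$. We claim that the symbol vanishes
unless $N_1\gtrsim N$, and that it is $O_W(N_1)$. For $\mathcal A(U,B_N(u,u))$
and the cubic part of $\mathcal Cu_N^+$, this is read off from the formulas
and \eqref{bN}. For $B_N(u_{K},P_{K'}\partial_xQ(u,u))$, the symbol is
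$O_W(N_1K'/\max(K,K'))$. This can be summed over $K'$, because $K'\gg K$
forces $K'\sim N$. The claim follows.

We put the factor of highest frequency in $L^\infty_xL^2_T$ and the other two
in $L^{10/3}_xL^\infty_T$. By \eqref{sums}, the $Y_N$ norm of the cubic terms
is
\[
\lesssim N^{-\frac15}\sum_{N_1\gtrsim N}\|u_{N_1}\|_{S_{N_1}}
\big(\delta N_1^{\frac1{10}}\big)^2\lesssim\delta^2e_N .
\]

The remaining terms are $iU^3u_N^+$ and $\mathcal CB_N(u,u)$. In $U^3$ we put
one factor in $L^\infty_{x,T}$, which costs $\delta N^{1/4}\le N$. In $B_N$ we
do the same with the factor of lower frequency, which leaves translates of
$u_K$, $K\ge N/8$, with weight $O(\delta K^{-3/4})$. What remains is bounded
by the cubic estimate just proved.
\end{proof}

If $f=\widetilde P_Nf$ and $k$ is the kernel of $\widetilde P_N$, then
\[
|\widetilde P_N(e^{i\Phi_N}f)-e^{i\Phi_N}f|\le\|U\|_{L^\infty}\,|xk|*|f| .
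\]
Therefore
\begin{equation}\label{comm}
\|\widetilde P_N(e^{i\Phi_N}f)-e^{i\Phi_N}f\|_{S_N}
\lesssim N^{-\frac34}\|u\|_{X_T}\|f\|_{S_N}.
\end{equation}
In particular $\|\widetilde P_N(e^{i\Phi_N}f)\|_{S_N}\sim\|f\|_{S_N}$ when
$\|u\|_{X_T}$ is small.

\begin{proposition}\label{local}
There exist $\delta,\delta_0>0$ with the following properties.
\begin{itemize}
\item[(i)] If $u$ is a smooth solution of \eqref{equ} with
$\|u(0)\|_{H^{1/4}}\le\delta_0$, then
$\|u\|_{X_1}\le C\|u(0)\|_{H^{1/4}}\le\delta$. Moreover, for $g$ admissible
and $p=1,2$,
\begin{equation}\label{weighted}
\big\|g(N)^{\frac12}e_N\big\|_{\ell^p}
\lesssim\big\|g(N)^{\frac12}\|u_N(0)\|_{L^2}\big\|_{\ell^p}.
\end{equation}
\item[(ii)] If $u,u'\in X_1$ are solutions of norm at most $\delta$, then
\[
\|u-u'\|_{X_1}+\|F-F'\|_{L^\infty_1H^1_x}\lesssim\|(u-u')(0)\|_{Z^{1/4}}.
\]
\item[(iii)] If $u,u'$ are as in {\rm(i)} and $s\ge\frac14$, then
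\[
\|u-u'\|_{L^\infty_1Z^s}\lesssim
\big(1+\|u(0)\|_{H^s}+\|u'(0)\|_{H^s}\big)\|(u-u')(0)\|_{Z^s}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $\|u\|_{X_T}\le\delta$ with $\delta$ small. Then
\begin{equation}\label{dyadic}
\|u_N\|_{S_N}\lesssim\|u_N(0)\|_{L^2}+\delta e_N\qquad\text{for all }N.
\end{equation}
For $N>N_*$ this follows from $u_N=2\operatorname{Re}u_N^+$, \eqref{eqz},
\eqref{comm} and Lemmas \ref{linear} and \ref{nonlinear}. For $N\le N_*$ it
follows from \eqref{low} and Lemma \ref{lemQ}, which also bound $u_{\le1}$. By
\eqref{schur} with $g=|\xi|^{1/2}$, we get
\[
\|u\|_{X_T}\lesssim\|u(0)\|_{H^{1/4}}+\delta\|u\|_{X_T}.
\]
For smooth $u$, the norm $\|u\|_{X_T}$ is continuous in $T$, and its limit at
$T=0$ is $\lesssim\|u(0)\|_{H^{1/4}}$ by Bernstein's inequality. A continuity
argument gives the first claim of (i). Then \eqref{weighted} follows from
\eqref{dyadic} and \eqref{schur}, its left side being finite for smooth $u$.

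For two solutions, write
\[
z_N-z_N'=\widetilde P_N\big(e^{i\Phi_N}(w_N-w_N')\big)
+\widetilde P_N\big((e^{i\Phi_N}-e^{i\Phi_N'})w_N'\big),
\]
and split $L(z_N-z_N')$ in the same way. By \eqref{F} and Lemma \ref{lemQ},
\[
\|e^{i\Phi_N}-e^{i\Phi'_N}\|_{L^\infty}\lesssim\|F-F'\|_{L^\infty_1H^1_x}
\lesssim\Theta:=\|(F-F')(0)\|_{L^2}+\|u-u'\|_{X_1}.
\]
The proof of \eqref{dyadic} now gives
\[
\|(u-u')_N\|_{S_N}\lesssim\|(u-u')_N(0)\|_{L^2}+\delta e_N[u-u']
+(e_N[u]+e_N[u'])\Theta,
\]
as well as
$\|(u-u')_{\le1}\|_{L^2_xL^\infty_1}\lesssim\|(u-u')(0)\|_{L^2}+\delta\Theta$.
Summing with $g=|\xi|^{1/2}$ yields
$\Theta\lesssim\|(u-u')(0)\|_{Z^{1/4}}+\delta\Theta$, which proves (ii).
Summing with $g=|\xi|^{2s}$ and using (i) and (ii) proves (iii).
\end{proof}

\section{Bilinear and energy estimates}\label{energy}

In this section $T=1$, and $u$ is a smooth solution of \eqref{equ} with
$\|u(0)\|_{H^{1/4}}\le\delta_0$.

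\subsection{Bilinear estimates}
Let $\cW(f_1,f_2)=(D_xf_1)f_2-f_1D_xf_2$, whose symbol is $|\xi_1|-|\xi_2|$.
Put $\tilde e_M=\min\{e_M,M^{1/20}\}$.

\begin{proposition}\label{bilin}
For $N>N_*$, $M\le N$, $y\in\R$ and any choice of the two signs,
\[
\|\cW(u_N^\pm,\tau_yu_M^\pm)\|_{L^2_{x,T}}
\lesssim N^{\frac1{10}}e_N\tilde e_M .
\]
\end{proposition}

\begin{proof}
By \eqref{interp} with $p=20$,
\begin{equation}\label{holder}
\|f_1f_2\|_{L^2_{x,T}}
\le N^{-\frac9{10}}\|f_1\|_{S_N}\|f_2\|_{L^{20/9}_xL^\infty_T}.
\end{equation}
If $M\le N_*$, Bernstein's inequality gives
$\|u_M^\pm\|_{L^{20/9}_xL^\infty_T}\lesssim M^{1/20}\|u_M\|_{S_M}
\lesssim\tilde e_M$, and the result follows.

Let $M>N_*$, so that $\tilde e_M\sim e_M$. By Lemma \ref{nonlinear},
\eqref{sums}, and \eqref{comm} applied to $w_N$ and $\partial_xw_N$,
\[
\|u_N^+-e^{-i\Phi_N}z_N\|_{S_N}
+N^{-1}\|D_xu_N^+-e^{-i\Phi_N}D_xz_N\|_{S_N}\lesssim N^{-\frac34}e_N .
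\]
The same holds at frequency $M$, and for negative frequencies by conjugation.
By \eqref{holder}, the terms of $\cW$ containing one of these errors are
$O(N^{1-9/10}M^{13/20-3/4}e_Ne_M)$, which is acceptable. In the main term the
exponentials factor out. It remains to estimate $\cW(z_N,\tau_yz_M)$, possibly
with conjugated arguments.

Consider first two free waves of these frequencies. The map
$(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\omega(\xi_1)+\omega(\xi_2))$ has bounded
multiplicity off a null set. Its Jacobian has modulus
\[
3\big||\xi_1|-|\xi_2|\big|\,(|\xi_1|+|\xi_2|-\lambda)
\gtrsim(|\xi_1|-|\xi_2|)^2 .
\]
By Plancherel's theorem,
$\|\cW(V(t)\varphi_1,V(t)\varphi_2)\|_{L^2(\R^2)}
\lesssim\|\varphi_1\|_{L^2}\|\varphi_2\|_{L^2}$.

Now decompose $z_N$ and $z_M$ by Lemma \ref{linear}, with $\Gamma\lesssim e_N$
and $\Gamma\lesssim e_M$ respectively. We can either sum the square of the
last estimate over pairs of intervals, or use Bernstein's inequality. This
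gives
\[
\|\cW(z_N^n,\tau_yz_M^{n'})\|_{L^2_{x,T}}
\lesssim\min\{1,N^{\frac32}2^{-n-n'}\}\,e_Ne_M .
\]
The sum over $n$ and $n'$ is $O((\log N)^2e_Ne_M)$.
\end{proof}

Let $\Pi(N,M)$ be the supremum of $\|u_N^\pm\tau_yu_M^\pm\|_{L^2_{x,T}}$ over
$y$ and the signs. For $N>N_*$ we have
\begin{equation}\label{Pi}
\Pi(N,M)\lesssim
\begin{cases}
M^{1/2}e_Ne_M&\text{for all }M,\\
N^{-9/10}e_N\tilde e_M&\text{if }M\le N/16,\\
N^{-1/4}e_N^2&\text{if }M\sim N.
\end{cases}
\end{equation}
The first bound is Bernstein's inequality. The second follows from Proposition
\ref{bilin}, because $(|\xi_1|-|\xi_2|)^{-1}=O_W(N^{-1})$ in that case. The
third follows from \eqref{holder}.

\subsection{Modified energies}
We use two families of pairs $(g,m)$, where $g$ is an admissible weight and
$m$ is odd. The estimates are uniform in the parameter $R$.

\smallskip
\noindent\emph{Family I.} Here $0<\lambda\le1$, $R\ge2^{33}N_*$ and
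\begin{align*}
g(\xi)&=\min\{\lambda|\xi|+\xi^2,R^{\frac32}|\xi|^{\frac12}\},\\
m(\xi)&=-\eta(\xi/R)\omega(\xi)+(1-\eta(\xi/R))R^{\frac32}\xi|\xi|^{\frac12}.
\end{align*}

\noindent\emph{Family II.} Here $\lambda=1$, $s>\frac12$, $R\ge0$ and
\[
g(\xi)=g_R(\xi)=\frac{|\xi|^{2s+1}}{R+|\xi|}.
\]
With $m_0(\xi)=\xi g(\xi)$, we set
\[
m(\xi)=\frac{m_0(1)\,m_0(\xi)}{m_0(\xi)+m_0(1-\xi)}\quad(0\le\xi\le1),\qquad
m(\xi)=m_0(1)+m_0(\xi-1)\quad(\xi\ge1).
\]
The purpose of this choice is the identity
\begin{equation}\label{MR}
m(\alpha)+m(1-\alpha)=m(1),\qquad0\le\alpha\le1 .
\end{equation}

Put $h(\xi)=m(\xi)/\xi$. In Family II, $h\sim g$. In Family I, $h\sim g$ for
$|\xi|\ge2$, and both functions are bounded for $|\xi|\le2$. In both families
$|m^{(j)}(\xi)|\lesssim_jg(\xi)\xi^{1-j}$ for $\xi>0$, with one exception: in
Family II, for $0<|\xi-1|\le\frac12$, we have instead
\[
|\partial_\xi^j(m(\xi)-m(1))|\lesssim_jg(1)|\xi-1|^{2s+1-j}.
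\]
Decomposing dyadically around $\xi=1$ and using $2s-1>0$, we conclude that
\begin{equation}\label{mW}
\begin{gathered}
h,\ m'=O_W(g(B))\ \text{ on }\{\xi\sim B\}\ \text{ in both families},\\
m''=O_W(g(1))\ \text{ on }[\tfrac1{16},2]\ \text{ in Family II}.
\end{gathered}
\end{equation}

Define $\mu=\Delta m/\Delta\omega$ and $\sigma=q\mu$. These are even symmetric
functions of $(\xi_1,\xi_2,-\xi)$. Two of these three frequencies have the
same sign. If $\alpha$ and $\beta$ are their moduli, then $\xi^*=\alpha+\beta$
and
\begin{equation}\label{mu}
\mu=\frac{\int_0^1m'(\beta+\theta\alpha)\,d\theta-h(\alpha)}
{3\beta(\lambda-\alpha-\beta)}.
\end{equation}
We also set $\mu_0=m'/\omega'$ on $\{|\xi|\ge2\}$.

\begin{lemma}\label{symbol}
Let $A\le B$. On $\{A/2\le\alpha\le2A,\ B/2\le\beta\le2B\}$ we have
\begin{equation}\label{S1}
\sigma=O_W(g(B)/B).
\end{equation}
If $B\ge8$, then $\mu-\mu_0(\beta)$ and $\mu-\mu_0(\alpha+\beta)$ are both
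\begin{equation}\label{S2}
O_W\big(B^{-3}Ag(B)+B^{-2}g(A)\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mW}, the numerator in \eqref{mu} is $O_W(g(B))$. Let
$\chi=\eta(32(\xi^*/\lambda-1))$. As a function of $\xi^*/\lambda$, the
quotient $(1-\chi)q/(\lambda-\xi^*)$ is the sum of a constant and a fixed
$H^1$ function. It is therefore $O_W(1)$, which proves \eqref{S1} for
$(1-\chi)\sigma$.

On the support of $\chi$ we have $|\xi^*-\lambda|\le\lambda/16$ and
$B\sim\lambda$. In Family I, $\sigma=-q=O_W(\lambda)$ there, and
$g(B)/B\sim\lambda$. In Family II, put $\ell=\alpha+\beta-1$. Since
$\alpha\le4\beta$, we have $\alpha\le\frac{17}{20}$, and \eqref{MR} gives
\begin{align*}
m(\alpha+\beta)-m(\beta)-m(\alpha)
&=m(1+\ell)-m(1+\ell-\alpha)-m(1)+m(1-\alpha)\\
&=\alpha\ell\int_0^1\!\!\int_0^1m''(1+\theta\ell-\theta'\alpha)\,
d\theta\,d\theta' .
\end{align*}
The corresponding value of $\Delta\omega$ is $-3\alpha\beta\ell$, and the
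argument of $m''$ stays in $[\frac1{16},2]$. Thus $\mu=O_W(g(1))$ by
\eqref{mW}, and \eqref{S1} follows.

Let $B\ge8$. The contribution of $h(\alpha)$ to \eqref{mu} is
$O_W(B^{-2}g(A))$. The rest has size $B^{-2}g(B)$, is smooth at scale $B$ up
to $\alpha=0$, and equals $\mu_0(\beta)$ at $\alpha=0$. Taylor's formula in
$\alpha$ gives \eqref{S2}.
\end{proof}

Let $\Sigma$ be the bilinear operator with symbol $\sigma$, and define
\[
E(u)=\frac12\int u\,h(-i\partial_x)u\,dx+E_3(u),\qquad
E_3(u)=\frac13\int\Sigma(u,u)\,u\,dx .
\]
Write $\cM=\|u\|_{L^2}^2$. By \eqref{S1} and Bernstein's inequality,
\[
|E_3(u)|\lesssim\sum_B(\cM/B)^{\frac12}g(B)\|u_B\|_{L^2}^2 .
\]
We split this sum at a large multiple of $\cM$ and use that $B^{-1/2}g(B)$ is
nondecreasing. For every $\theta>0$ we obtain
\begin{equation}\label{coercive}
|E_3(u)|\le\theta\|u\|_g^2+C_\theta\,\cM g(\cM).
\end{equation}

\begin{proposition}\label{increment}
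For $0\le t\le1$ we have $|E(u(t))-E(u(0))|\lesssim\Lambda\|u(0)\|_g^2$, where
\[
\Lambda=
\begin{cases}
R^{-21/20}\big(1+R^{-1}\|u(0)\|_g^2\big)&\text{in Family I},\\[2pt]
\big(\sum_NN^{1/2}\|u_N(0)\|_{L^2}\big)^2&\text{in Family II}.
\end{cases}
\]
\end{proposition}

\begin{proof}
After symmetrization, the time derivative of the quadratic part of $E$ is the
cubic form with symbol $\frac i3q\Delta m$. The linear part of \eqref{equ}
contributes the symbol $-\frac i3\sigma\Delta\omega$ to the derivative of
$E_3$. These two terms cancel. Hence $E(u(t))-E(u(0))$ is the sum of the terms
\[
J=\int_0^t\!\!\int\Sigma(u_{K_1}^\pm,u_{K_2}^\pm)\,
\partial_xQ(u_{K_3}^\pm,u_{K_4}^\pm)\,dx\,dt'
\]
over all frequencies and signs. The symbol of $J$ is
$-i\xi\sigma(\xi_1,\xi_2)q(\xi_3,\xi_4)$, where
$\xi=\xi_1+\xi_2=-\xi_3-\xi_4$. Let $N_1\ge\dots\ge N_4$ be the $K_j$ in
decreasing order. We may assume that $N_2\ge N_1/8$.

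We make two observations. First, let $K=\max(K_1,K_2)$. Summing \eqref{S1} over
the dyadic values of $|\xi|$ gives
\begin{equation}\label{xisigma}
\xi\sigma=O_W(Mg(K)/K)\quad\text{for }|\xi|\lesssim M\lesssim K.
\end{equation}
In particular the symbol of $J$ is always $O_W(g(N_1)\langle N_1\rangle)$.

Second, if $p$ is even, then
$\int p(-i\partial_x)Q(f_1,f_2)\,\partial_xQ(f_3,f_4)\,dx$ changes sign when
the pairs $(f_1,f_2)$ and $(f_3,f_4)$ are exchanged. Thus:
\begin{itemize}
\item[$(*)$] in any collection of terms which is invariant under this
exchange, we may replace $\mu$ by $\mu-p(\xi)$.
\end{itemize}
We now estimate the terms with $N_1\ge2^{30}N_*$, using $(*)$ where indicated.

\smallskip
\noindent\emph{Case 1: $N_3\le2^{-10}N_1$.} If $K_1$ and $K_2$ are the two
high frequencies, then $|\xi|\lesssim N_3$, and the symbol is $O_W(g(N_1)N_3)$
by \eqref{xisigma}. If $K_3$ and $K_4$ are the high frequencies, it is
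$O_W(g(N_3)N_1)$. To the remaining terms we apply $(*)$ with $p=\mu_0$, and we
use \eqref{S2} together with $q\,\xi\,q=O_W(N_1^3)$. In all three situations,
the Cauchy-Schwarz inequality gives
\begin{equation}\label{case1}
|J|\lesssim\big(g(N_1)N_3+g(N_3)N_1\big)\Pi(N_1,N_3)\Pi(N_2,N_4).
\end{equation}

\smallskip
\noindent\emph{Case 2: $N_3>2^{-10}N_1$.} We claim that the symbol can be
written as $(|\xi_i|-|\xi_j|)\,O_W(g(N_1))$, where $\xi_i$ and $\xi_j$ both
have size $\sim N_1$. By Proposition \ref{bilin}, this implies
\begin{equation}\label{case2}
|J|\lesssim g(N_1)N_1^{\frac1{10}}e_{N_1}^2\Pi(N,M)
\quad\text{for some }N\sim N_1,\ M\sim N_4 .
\end{equation}

Suppose first that $N_4\le2^{-10}N_3$, or that three frequencies have the same
sign. We can then label the frequencies $\xi_i,\xi_j,\xi_k,\xi_l$ in such a
way that the first three have size $\sim N_1$, that $\xi_j$ and $\xi_k$ have
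the same sign, and that $\xi_l$ either has this sign too or is much smaller
than $\xi_k$. Then $|\xi_i|-|\xi_j|=|\xi_k+\xi_l|$ and
$|\xi_k+\xi_l|^{-1}=O_W(N_1^{-1})$, which proves the claim.

Otherwise all frequencies are comparable, and exactly two are positive. If
$\xi_1\xi_2<0$, then $\xi=\pm(|\xi_1|-|\xi_2|)$ is the required factor.
Indeed, $\mu=O_W(g(N_1)N_1^{-2})$ on the whole block, as one sees by summing
the bound \eqref{S2} for $\mu-\mu_0(\xi_1)$ over the dyadic values of
$|\xi|\ll N_1$. If $\xi_1\xi_2>0$, we apply $(*)$ with
$p(\xi)=\mu(\xi/2,\xi/2)$. On these blocks $\mu$ is smooth at scale $N_1$, so
\[
\mu(\xi_1,\xi_2)-\mu(\xi/2,\xi/2)=(|\xi_1|-|\xi_2|)\,O_W(g(N_1)N_1^{-3}).
\]
This completes the proof of the claim.

\smallskip
\noindent\emph{Summation for Family I.} If $N_1\le R/8$, then $\mu=-1$, and
these terms sum to zero by $(*)$. Let $N_1>R/8$. Recall that
$e_M\lesssim M^{-1/4}$, so that $\sum_M\tilde e_M\lesssim1$ and
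$\sum_{M\le N_1}M^{1/2}\tilde e_M\lesssim N_1^{1/4}$. The first factor in
\eqref{case1} is $\lesssim g(N_1)(N_1N_3)^{1/2}$. By \eqref{Pi}, the terms
with a given $N_1$ contribute at most $Cg(N_1)e_{N_1}^2$ times
\[
N_1^{\frac12-\frac95+\frac14}+N_1^{\frac1{10}-\frac9{10}}e_{N_1}
+N_1^{\frac1{10}-\frac14}e_{N_1}^2 .
\]
These three quantities come from Case 1, from Case 2 with $N_4\ll N_1$, and
from Case 2 with $N_4\sim N_1$. The first two are $O(R^{-21/20})$. Since
$g(N_1)\gtrsim R^2$, \eqref{weighted} gives
$e_{N_1}^2\lesssim R^{-2}\|u(0)\|_g^2$, so the third is
$O(R^{-43/20}\|u(0)\|_g^2)$. We sum over $N_1$ by \eqref{weighted}.

\smallskip
\noindent\emph{Summation for Family II.} We claim that in all cases
\[
|J|\lesssim g(N_1)e_{N_1}^2\cdot N_3^{\frac12}e_{N_3}\cdot N_4^{\frac12}e_{N_4}.
\]
If $N_1<2^{30}N_*$, the symbol is $O_W(g(N_1))$, and we put the two factors of
lowest frequency in $L^\infty$. In Case 1 we have $g(N_3)N_1\le g(N_1)N_3$,
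because $2s\ge1$. We then use the second bound of \eqref{Pi} for
$\Pi(N_1,N_3)$ and the first one for $\Pi(N_2,N_4)$. In Case 2 we use the
first bound of \eqref{Pi}. It remains to apply \eqref{weighted} twice: with
the weight $g$ and $p=2$, and with the weight $|\xi|$ and $p=1$.
\end{proof}

\section{Proof of Theorem \ref{theo1}}

In this section $\epsilon$ is fixed and constants may depend on it. We use
\eqref{scaling} with a large dyadic $\kappa$, so that $\lambda\le1$.

\subsection{The global bound}
Let $v$ be a smooth solution with $\|v_0\|_{H^{1/4}}\le r$, and let $T>0$. We
use Family I with $R=\kappa^{2.9}$. Then
\[
\cM=\|u\|_{L^2}^2\lesssim r^2\kappa^{-1},\qquad
\|u(0)\|_g^2\lesssim r^2(R/\kappa)^{\frac32}=r^2\kappa^{2.85}.
\]
At any time when $\|u\|_g^2\le R$, splitting at $|\xi|=R$ and using H\"older's
inequality gives
\[
\|u\|_{H^{1/4}}^2\lesssim\cM+\cM^{\frac34}R^{\frac14}+R^{-\frac12}
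\le C(r)\kappa^{-\frac1{40}}.
\]
Thus $\|u\|_{H^{1/4}}\le\delta_0$ at such a time, provided that $\kappa$ is
large. By Proposition \ref{increment}, $E$ then varies by $O(R^{-1/20})$
during the next unit of time. Moreover, as $\cM\le1$, \eqref{coercive} gives
\[
C^{-1}\|u\|_g^2-C\le E(u)\le C\|u\|_g^2+C .
\]
The interval $[0,T]$ corresponds to $O((1+T)\kappa^3)$ unit intervals for $u$.
As long as $\|u\|_g^2\le R$ at the preceding integer times, we therefore have
\[
\|u(t)\|_g^2\lesssim1+r^2\kappa^{2.85}+(1+T)\kappa^{2.855}.
\]
This implies $\|u(t)\|_g^2\le R$ if $\kappa\sim C(r)(1+T)^{200/9}$ with $C(r)$
large. By induction, $\|u\|_{H^{1/4}}\le\delta_0$ on the whole rescaled
interval. Hence $\|v(t)\|_{H^{1/4}}\lesssim\kappa^{3/4}$ on $[0,T]$, which
gives \eqref{growth} for smooth solutions.

\subsection{Existence and continuity}
With this $\kappa$, Proposition \ref{local} applies on each of finitely many
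unit intervals. We iterate \eqref{weighted} with $g=|\xi|^{2s}$, and then
parts (ii) and (iii). For smooth solutions whose data have $H^s$ norm at most
$r$, we obtain
\[
\|v-v'\|_{X_T}+\|v-v'\|_{L^\infty_TZ^s}\le C(r,T)\|v_0-v_0'\|_{Z^s}.
\]
For $v_0\in H^s$, the smooth solutions $S_\epsilon(\cdot)P_{\le K}v_0$ given
by (A) thus form a Cauchy sequence in $C([0,T];H^s)\cap X_T$ as $K\to\infty$.
By Lemma \ref{lemQ} the limit solves \eqref{hoBO}. The conservation of $\cM$
and the bounds \eqref{growth} and \eqref{lip} pass to the limit.

If $v_0^n\to v_0$ in $H^s$, then \eqref{lip} gives, for $K\ge1$,
\begin{align*}
\|S_\epsilon v_0^n-S_\epsilon v_0\|_{L^\infty_TH^s}
\le{}&C\|(v_0^n)_{>K}\|_{H^s}+C\|(v_0)_{>K}\|_{H^s}\\
&+\|S_\epsilon P_{\le K}v_0^n-S_\epsilon P_{\le K}v_0\|_{L^\infty_TH^s}.
\end{align*}
For fixed $K$ the last term tends to zero, by (A). Letting $n\to\infty$ and
then $K\to\infty$ proves the continuity of the flow.

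\subsection{Uniqueness}
Let $v\in X_T$ be any solution. For large $\kappa$, the rescaled solution
satisfies, on $[0,1]$,
\[
\|u\|_{L^\infty_1L^2_x}
+\Big(\sum_{N>N_*}N^{\frac12}\|u_N\|_{S_N}^2\Big)^{\frac12}
\lesssim\kappa^{-\frac3{20}}\|v\|_{X_T}.
\]
By Lemma \ref{lemQ} and \eqref{low}, the low frequency part of $\|u\|_{X_1}$
also tends to zero as $\kappa\to\infty$. By Proposition \ref{local}(ii), two
solutions in $X_T$ which agree at some time therefore agree for a short time
afterwards. Being continuous, they agree on $[0,T]$ if their data coincide.
\qed

\section{Proof of Theorem \ref{theo2}}

Fix $\lambda\in(0,1]$. For $0<\beta\le1$, the function
\[
\psi_\beta(y,t)=\sqrt2\,\beta\operatorname{sech}(\beta y)\,e^{3i\beta^2t}
\]
solves $\psi_t=3i(\psi_{yy}+|\psi|^2\psi)$. For large dyadic $N$, set
\[
\zeta(x,t)=N^{-\frac12}e^{i(Nx+\omega(N)t)}
\big(P_{\le N^{1/4}}\psi_\beta\big)\big(N^{-\frac12}(x+\omega'(N)t),t\big),
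\qquad\tilde u=\zeta+\bar\zeta .
\]
The spectrum of $\zeta$ lies within $2N^{-1/4}$ of $N$. Hence
$\tilde u_N^+=\zeta$, and $\tilde u_K^+=0$ for $K\ne N$. We have
$|P_{\le N^{1/4}}\psi_\beta|\lesssim\beta\langle\beta y\rangle^{-2}$ and
$|\omega'(N)|\sim N^2$. It follows that, on every unit time interval,
\begin{equation}\label{zeta}
\|\zeta\|_{L^\infty}\lesssim N^{-\frac12},\qquad
\|\zeta\|_{S_N}\lesssim\beta^{\frac12}N^{-\frac14},\qquad
\|\tilde u\|_{X_1}\lesssim\beta^{\frac12}.
\end{equation}

\begin{proposition}\label{NLS}
There is $\beta_0>0$, independent of $\lambda$, with the following property.
If $\beta\le\beta_0$ and $u$ solves \eqref{equ} with $u(0)=\tilde u(0)$, then
$\|u(t)-\tilde u(t)\|_{H^{1/4}}\to0$ as $N\to\infty$, for every $t\ge0$.
\end{proposition}

\begin{proof}
We work on a unit time interval.

\smallskip
\noindent\emph{Step 1: the residual.} For $K>N_*$ let
$f_K=\widetilde P_K\cN_K(\tilde u)-L\tilde u_K^+$. We claim that $f_K=0$
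unless $K\sim N$, and that the solution of $Lk=f_K$ with zero initial datum is
$O(N^{-5/4})$ in $S_K$.

For $K\ge16N$ all terms vanish, by inspection of the spectra. For $K\le8N$ we
have $\tilde u_{\le K/32}=0$, and so
\[
\cN_K(\tilde u)
=2B_K\big(\tilde u,\partial_xQ(\zeta,\zeta)+\partial_xQ(\bar\zeta,\bar\zeta)\big)
+2iQ(\zeta,\bar\zeta)\big(\tilde u_K^++B_K(\tilde u,\tilde u)\big).
\]
On the frequencies involved,
\[
b_K=\phi_K^+(\xi)\,\frac{\xi^*}{2\xi_1\xi_2}\,
\frac{\xi^*-\gamma\lambda}{\xi^*-\lambda}.
\]
Thus $\cN_K(\tilde u)$ vanishes unless $K\sim N$, and its spectrum lies near
$N$, $2N$ and $3N$.

The part near $N$ occurs only for $K=N$, and it equals
\[
2B_N(\bar\zeta,\partial_xQ(\zeta,\zeta))+2iQ(\zeta,\bar\zeta)\zeta .
\]
To leading order, $b_N(-N,2N)=-\frac1{2N}$, $q(N,N)=-3N$ and
$q(N,-N)=-\frac32N$. The two trilinear symbols are therefore $6iN+O_W(1)$ and
$-3iN+O_W(1)$. By \eqref{zeta}, this part equals
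$3iN|\zeta|^2\zeta+O(N^{-5/4})$ in $L^\infty_tL^2_x$. The same is true of
$L\zeta$, by the equation for $\psi_\beta$, the rapid decay of
$\widehat{\psi_\beta}$ and the identity
\[
\omega(N+\ell)=\omega(N)+\omega'(N)\ell+(\tfrac32\lambda-3N)\ell^2-\ell^3 .
\]
Lemma \ref{linear} takes care of the difference.

Let $f$ be the part of $f_K$ near $jN$, where $j=2$ or $3$. It is either cubic
in $\zeta,\bar\zeta$ with symbol $O_W(N)$, or quartic with symbol $O_W(1)$.
Hence
\[
\|f\|_{S_K}\lesssim N^{-\frac14},\qquad
\|(\partial_t-ij\omega(N))f\|_{L^\infty_tL^2_x}\lesssim N^{\frac54}.
\]
On the spectrum of $f$ we have $|j\omega(N)-\omega(\xi)|\sim N^3$. So
$k_0=-i(j\omega(N)-\omega(-i\partial_x))^{-1}f$ is $O(N^{-13/4})$ in $S_K$,
and $Lk_0=f+O(N^{-7/4})$ in $L^\infty_tL^2_x$. The claim now follows from
Lemma \ref{linear}.

\smallskip
\noindent\emph{Step 2: stability.} Assume that
\begin{equation}\label{induct}
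\|u-\tilde u\|_{H^{1/4}}+\|F\|_{L^2}=o(1)\qquad(N\to\infty)
\end{equation}
at the left end of the interval. This holds at $t=0$, with
$F(0)=\partial_x^{-1}\tilde u(0)$. For $\beta$ small and $N$ large,
Proposition \ref{local}(i) gives $\|u\|_{X_1}\lesssim\beta^{1/2}$. Since
$\|u(t)\|_{L^2}=O(N^{-1/4})$, Lemma \ref{lemQ} shows that $Q(u,u)=o(1)$ in
$L^2_xL^1_t$. By \eqref{low}, and by \eqref{F} with $u'=0$,
\[
\|u_{\le2N_*}\|_{L^2_xL^\infty_t}+\|F\|_{L^\infty_tH^1_x}=o(1).
\]
In particular $e^{i\Phi_K}-1=o(1)$ in $L^\infty$, uniformly in $K$. For
$K>N_*$ we have
\begin{align*}
z_K-\tilde u_K^+&=(u-\tilde u)_K^++B_K(u,u)
+\widetilde P_K\big((e^{i\Phi_K}-1)w_K\big),\\
L(z_K-\tilde u_K^+)&=\widetilde P_K\big((e^{i\Phi_K}-1)\cN_K(u)
+\cN_K(u)-\cN_K(\tilde u)\big)+f_K .
\end{align*}
Moreover $B_K(\tilde u,\tilde u)$ vanishes unless $K\sim N$, and it is
$O(N^{-1})$ in $S_K$. We apply Lemmas \ref{linear} and \ref{nonlinear} and
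Step 1, and sum over $K$ by \eqref{schur}. This gives
\[
\|u-\tilde u\|_{X_1}\lesssim o(1)+\beta^{\frac12}\|u-\tilde u\|_{X_1}.
\]
If $\beta_0$ is small, \eqref{induct} therefore holds on the whole interval.
We conclude by induction.
\end{proof}

Suppose now that the estimate of Theorem \ref{theo2} holds with some constant
$C$. Let $\beta=\beta_0$, $0<\beta'<\beta$ and
$t_0=\pi/(3(\beta^2-\beta'^2))$. Choose $\kappa$ so large that $\lambda\le1$
and $a\epsilon\kappa^3T\ge t_0$. Let $u,u'$ be the solutions of Proposition
\ref{NLS} with parameters $\beta,\beta'$, and let $v,v'$ be given by
\eqref{scaling}.

The data $v(0),v'(0)$ have spectrum near $\pm\kappa N$. Their $H^s$ norms are
$O(N^{s-1/4})$, which tends to zero because $s<\frac14$. For large $N$ the
assumed estimate thus applies, and gives
\[
\|P_N(u-u')(t_0)\|_{L^2}\lesssim C\|(u-u')(0)\|_{L^2},
\]
with an implicit constant independent of $\kappa$. Multiplying by $N^{1/4}$
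and letting $N\to\infty$, we obtain
\[
\|(\psi_\beta-\psi_{\beta'})(t_0)\|_{L^2}
\lesssim C\|(\psi_\beta-\psi_{\beta'})(0)\|_{L^2}.
\]
At time $t_0$ the two solitons have opposite phases, so the left side is at
least $\|\psi_\beta(0)\|_{L^2}$. The right side tends to zero as
$\beta'\to\beta$. This is a contradiction. \qed

\section{Convergence towards the Benjamin-Ono equation}

Let $s>\frac12$. In this section, constants do not depend on $\epsilon$.

\subsection{Uniform estimates}

\begin{proposition}\label{uniform}
There is a constant $C_1$ with the following property. For every $r>0$ there
are $T_r,\epsilon_r>0$ such that, if $\epsilon\le\epsilon_r$,
$\|v_0\|_{H^s}\le r$ and $R\ge0$, then
\begin{equation}\label{unif}
\sup_{0\le t\le T_r}\|S_\epsilon(t)v_0\|_{g_R}^2
\le C_1\big(\|v_0\|_{g_R}^2+r^2g_R(r^2)\big).
\end{equation}
\end{proposition}

\begin{proof}
By Theorem \ref{theo1} we may assume that the solution $v$ is smooth. Take
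$\kappa=2b/(3a\epsilon)$ in \eqref{scaling}. Then $\lambda=1$, and the time
$t$ for $v$ corresponds to the time $\frac{2b}3\kappa^2t$ for $u$. At
corresponding times,
\begin{equation}\label{small}
\|u\|_{H^{1/4}}\lesssim\kappa^{-\frac12}\|v\|_{H^s},\qquad
\sum_NN^{\frac12}\|u_N\|_{L^2}\lesssim\kappa^{-1}\|v\|_{H^s},
\end{equation}
where the second bound uses $s>\frac12$.

We use Family II with $g=g_{R/\kappa}$, and we set
$\mathcal E=E+C_0\cM g(\cM)$. If $C_0$ is large, \eqref{coercive} gives
\[
\mathcal E(u)\sim\|u\|_g^2+\cM g(\cM)
\sim\kappa^{-1-2s}\big(\|v\|_{g_R}^2+\|v\|_{L^2}^2\,g_R(\|v\|_{L^2}^2)\big).
\]
Therefore the inequality $\mathcal E(u(t))\le2\mathcal E(u(0))$ implies the
bound in \eqref{unif} at the corresponding time, with a fixed constant $C_1$.
For $R=0$ it implies $\|v\|_{H^s}\le r_1$, where $r_1\ge r$ depends only on
$r$.

Suppose that this inequality holds for all $R$ at the times $0,1,\dots,n$. If
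$\epsilon$ is small in terms of $r_1$, then \eqref{small} and Proposition
\ref{increment} give
\[
\mathcal E(u(t))\le(1+Cr_1^2\kappa^{-2})^{n+1}\mathcal E(u(0)),
\qquad0\le t\le n+1 .
\]
For $T_r$ and $\epsilon_r$ small enough, the factor is at most $2$ whenever
$n\le\frac{2b}3\kappa^2T_r$. The result follows by induction.
\end{proof}

\subsection{Proof of Theorem \ref{theo3}}
Let $v(t)=S(t)v_0$ and $r=1+\sup_{[0,T]}\|v(t)\|_{H^s}$. Take any sequence
$\epsilon_n\to0$, and put $v^n(t)=S_{\epsilon_n}(t)v_{0,\epsilon_n}$.

By \eqref{unif} with $R=0$, the sequence $v^n$ is bounded in
$C([0,T_r];H^s)$. Multiplication by an $H^s$ function is bounded on
$H^{\pm1/2}$. Hence the terms of \eqref{hoBO} containing $\epsilon_n$ are
$O(\epsilon_n)$ in $H^{-3}$, and $\partial_tv^n$ is bounded in $H^{-3}$. By
the Arzel\`a-Ascoli theorem, a subsequence converges uniformly on $[0,T_r]$,
weakly in $H^s$ and strongly in $L^2_{loc}$. Its limit belongs to
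$L^\infty(0,T_r;H^s)$ and solves \eqref{BO} with datum $v_0$. By (B) the limit
is $v$, and so the whole sequence converges.

Both flows preserve $\cM$, and $v([0,T_r])$ is compact in $L^2$. Therefore
\[
\|v^n(t)-v(t)\|_{L^2}^2
=\cM(v_{0,\epsilon_n})+\cM(v_0)-2\int v^n(t)v(t)\,dx\longrightarrow0
\]
uniformly on $[0,T_r]$. Next, $|\xi|^{2s}\le2g_R(\xi)$ for $|\xi|\ge R$. Since
the data converge in $H^s$, the right side of \eqref{unif} tends to zero as
$R\to\infty$, uniformly in $n$. The high frequencies of $v^n$ are thus
uniformly small in $H^s$, and $v^n\to v$ in $C([0,T_r];H^s)$.

Since $T_r$ depends only on $r$, we can repeat the argument from the times
$T_r,2T_r,\dots$ until $[0,T]$ is covered. \qed

\end{document}
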